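\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\calF{{\cal F}}
\def\calC{{\cal C}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\minrk}{minrk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{{\bf Topological Bounds on the Dimension of\\ Nearly Orthogonal Representations of Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that unit vectors are assigned to the members of a set system so that disjoint sets get orthogonal vectors. Haviv proved that over the reals the dimension is at least the $2$-colorability-defect of the system. We show that exact orthogonality is not needed. If the defect is at least $t$, then the dimension is at least $t$, over the real and complex fields, even when disjoint sets may have inner products as large as $t^{-12t^2}$. This error does not depend on the size of the system.

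Haviv's second bound, which rests on B\'ar\'any's geometric condition, behaves differently. For every sufficiently small positive error, its optimal form is $\lceil\sqrt t\,\rceil$ rather than $t$ over the complex field, and we determine it over the reals as well. We also obtain the optimal bound on the minrank under that condition. As an application, we determine the small-error quantum one-round communication complexity of certain promise equality problems.
\end{abstract}

\section{Introduction}

Let $\Fset \in \{\R,\C\}$ and $\eps \geq 0$. An $N$-dimensional {\em $\eps$-orthogonal representation} of a graph $G=(V,E)$ over $\Fset$ assigns a unit vector $u_i \in \Fset^N$ to every $i \in V$ so that $|\langle u_i,u_j\rangle| \leq \eps$ whenever $i$ and $j$ are distinct and non-adjacent. We write $\xi^\eps_\Fset(G)$ for the least possible $N$. For $\eps=0$ this is the orthogonality dimension $\xi_\Fset(G)$, which originates in the work of Lov\'asz on the Shannon capacity~\cite{Lovasz79}. For positive $\eps$ and edgeless graphs it is the subject of the classical problem of packing lines, which is related to the rank of perturbed identity matrices~\cite{Alon09} and to quantum fingerprinting~\cite{BCWW01}.

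We also consider two rank parameters. The {\em minrank} $\minrk_\Fset(G)$, defined over any field, is the least rank of a $V\times V$ matrix with nonzero diagonal entries and with zeros at all distinct non-adjacent pairs. For $\Fset\in\{\R,\C\}$, let $\minrk^\eps_\Fset(G)$ be the least rank of a $V\times V$ matrix with ones on the diagonal, whose entries have absolute value at most $1$ everywhere and at most $\eps$ at all distinct non-adjacent pairs.

For a set system $\calF$ with ground set $[d]$ and $\emptyset\notin\calF$, let $K(\calF)$ be the graph on $\calF$ in which disjoint sets are adjacent. For $d\geq 2s$, the $s$-subsets of $[d]$ give the Kneser graph $K(d,s)$, and those with no two cyclically consecutive elements give the Schrijver graph $S(d,s)$. Both have chromatic number $d-2s+2$~\cite{LovaszKneser,Schrijver78}. The topological proofs of this fact lead to general lower bounds on $\chi(K(\calF))$. These include a combinatorial bound of Dol'nikov and K\v{r}\'{\i}\v{z} and a geometric bound based on the proof of B\'ar\'any (see~\cite{MatousekZ04}).

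Haviv~\cite{Haviv19} showed that if either of these two bounds gives $\chi(K(\calF))\geq t$, then the complement of $K(\calF)$ satisfies $\xi_\R\geq t$, $\xi_\C\geq t/2$, and $\minrk_\R\geq\sqrt{t/2}$. Alishahi and Meunier~\cite{AlishahiM21} improved this, for graphs $K(\calF)$ with an edge, to $\xi_\Fset\geq t$ and $\minrk_\Fset\geq\lceil t/2\rceil+1$ over every field, under a weaker topological assumption.

These proofs depend on exact orthogonality. The first uses the sign of the first nonzero coordinate of a vector, the second uses the dimension of a span, and an arbitrarily small perturbation can change both. By compactness, each fixed finite graph satisfies $\xi_\Fset^\eps=\xi_\Fset$ for some $\eps>0$, but this $\eps$ depends on the graph. We ask whether the topological bounds tolerate an error that depends on $t$ alone. The answer is positive for the combinatorial bound and negative for the geometric one.

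\subsection{Topological Bounds on Nearly Orthogonal Representations}

The combinatorial bound involves the following quantity.

\begin{definition}
The {\em $2$-colorability-defect} $\cd_2(\calF)$ of a set system $\calF$ with ground set $[d]$ is the minimum of $d-|X|-|Y|$ over all disjoint $X,Y\subseteq[d]$ neither of which contains a member of $\calF$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:cd}
Let $t\geq2$ be an integer and let $0\leq \eps\leq t^{-12t^2}$. For every set system $\calF$ with $\emptyset\notin\calF$ and $\cd_2(\calF)\geq t$, and for $\Fset\in\{\R,\C\}$,
\begin{enumerate}
\item $\xi^\eps_\Fset(\overline{K(\calF)})\geq t$, and
\item $\minrk^\eps_\Fset(\overline{K(\calF)})\geq t/2$.
\end{enumerate}
\end{theorem}
\noindent
The first item is tight for all Kneser graphs (Corollary~\ref{cor:Kneser}). Its case $\eps=0$ is the colorability-defect bound of~\cite{Haviv19,AlishahiM21} over these fields.

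As in~\cite{AlishahiM21}, the proof labels a pair of disjoint sets by the sum of the dimensions of two spans. Our spans are approximate, and the difficulty is that they may rotate slowly along a long path. We therefore use them only inside pieces whose size is bounded in terms of $t$. Within each piece we fill cycles, until we reach a dimension in which the Borsuk-Ulam theorem can be applied to the whole space of Hermitian matrices.

To state the geometric bound, put $D_\R(N)=\binom{N+1}{2}$ and $D_\C(N)=N^2$. These are the real dimensions of the spaces of $N\times N$ Hermitian matrices over $\R$ and over $\C$.

\begin{theorem}\label{thm:geo}
Let $t\geq2$, and let $\calF$ be a set system with ground set $[d]$ and $\emptyset\notin\calF$. Assume that there are points $y_1,\ldots,y_d\in\S^{t-2}$ such that for every $x\in\S^{t-2}$, some $A\in\calF$ satisfies $\langle x,y_i\rangle>0$ for all $i\in A$. Then the following hold.
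\begin{enumerate}
\item If $\overline{K(\calF)}$ has an $N$-dimensional $\eps$-orthogonal representation over $\Fset\in\{\R,\C\}$ with $\eps^2N<1$, then $D_\Fset(N)\geq t$.
\item If $t\geq3$, then $\minrk_\Fset(\overline{K(\calF)})\geq\lfloor t/2\rfloor+2$ for every field $\Fset$.
\end{enumerate}
\end{theorem}
\noindent
Large Schrijver graphs show that the first item is optimal however small the positive error is, and that the second is optimal over every infinite field (Corollary~\ref{cor:Schrijver}). In particular, the assumption of Theorem~\ref{thm:cd} cannot be replaced by the geometric one, or by the weaker assumption of~\cite{AlishahiM21}.

The second item improves on~\cite{AlishahiM21} by one for even $t$. For odd $t$, the earlier bound was known to be tight~\cite{AttiasH21}. Our proof adapts the treatment of the local chromatic number by Simonyi, Tardos, and Vre\'cica~\cite{STV09}.

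The contrast between Kneser and Schrijver graphs has a precedent in circular colorings, which are in effect nearly orthogonal representations in $\R^2$. The circular chromatic number of a Kneser graph equals its chromatic number~\cite{Chen11}, whereas for a Schrijver graph it can be smaller by almost one~\cite{SimonyiT06}.

We do not determine the largest error permitted in Theorem~\ref{thm:cd}. For the first item it must be smaller than $1/(t-1)$, since the $t$ colors of a proper coloring can be replaced by the vertices of a regular simplex in $\R^{t-1}$. Whether an inverse polynomial in $t$ suffices remains open.

\subsection{Application to Quantum Communication Complexity}

In the promise equality problem of a graph $G$, Alice and Bob hold vertices that are equal or adjacent, and Bob has to tell which is the case after one message from Alice. Let $Q_\delta(G)$ be the least number of qubits that suffices with worst-case error probability at most $\delta$, without shared randomness or entanglement. De Wolf~\cite{deWolfThesis} characterized $Q_0$ by the orthogonality dimension. Together with~\cite{AlishahiM21}, this shows that $Q_0$ equals $\lceil\log_2(d-2s+2)\rceil$ for both $K(d,s)$ and $S(d,s)$. A small error saves nothing in the first problem, and halves the communication in the second.

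\begin{theorem}\label{thm:quantum}
Let $t\geq2$ and $d=2s+t-2$.
\begin{enumerate}
\item If $0\leq\delta\leq t^{-25t^2}$, then $Q_\delta(K(d,s))=\lceil\log_2t\rceil$ for all $s\geq1$.
\item If $0<\delta\leq\frac1{4t}$, then $Q_\delta(S(d,s))=\lceil\frac12\log_2t\rceil$ for all sufficiently large $s$.
\end{enumerate}
\end{theorem}

\subsection{Outline}
Section~\ref{sec:prelim} collects tools from topology and linear algebra. Section~\ref{sec:bounds} contains the proofs of Theorems~\ref{thm:cd} and~\ref{thm:geo} and their consequences for Kneser and Schrijver graphs. Theorem~\ref{thm:quantum} is proved in Section~\ref{sec:quantum}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Borsuk-Ulam Theorem}

We denote by $\S^h$ the unit sphere of $\R^{h+1}$. By the Borsuk-Ulam theorem, every continuous map from $\S^h$ to $\R^h$ identifies two antipodal points. We need two relatives of this statement.

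The first is a standard homological version (see~\cite{Walker83}). Chain-level arguments of this kind were applied to Kneser colorings by Ziegler~\cite{Ziegler02} and, recently, to Norine's conjecture by Wu and Yang~\cite{WuY26}. All chains and homology groups below have coefficients modulo $2$.

\begin{lemma}\label{lemma:BU}
Let $\calC$ be a finite simplicial complex with a simplicial involution $\nu$, and let $g:|\calC|\to\R^D\setminus\{0\}$ be a continuous map with $g\circ\nu=-g$. Then there are no simplicial chains $c_0,\ldots,c_D$, with $c_j$ of dimension $j$, such that $c_0$ is a single vertex and $\partial c_j=c_{j-1}+\nu c_{j-1}$ for all $j\in[D]$.
\end{lemma}

\begin{proof}
Since $\nu$ has no fixed point, no simplex contains both a vertex and its image. Ordering the orbits of the vertices therefore turns simplicial chains into singular chains in a way that commutes with $\nu$. By applying $g/\|g\|$, we may assume that the $c_j$ are singular chains in $\S^{D-1}$ and that $\nu$ is the antipodal map.

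Let $p:\S^{D-1}\to\R\mathrm{P}^{D-1}$ be the quotient map. Every $pc_j$ is a cycle. The connecting homomorphism of the transfer sequence~\cite[Section~2.B]{Hatcher} takes $[pc_j]$ to $[pc_{j-1}]$, because $\partial c_j$ is the transfer of $pc_{j-1}$. As $[pc_0]\neq0$, we get $[pc_D]\neq0$, although $H_D(\R\mathrm{P}^{D-1})=0$.
\end{proof}

The second is due to \v{S}\v{c}epin, Izydorek, and Jaworowski. See~\cite[Section~3]{STV09} for the statement and its history.

\begin{theorem}\label{thm:Scepin}
For $h\geq1$, every continuous map from $\S^h$ to a finite simplicial complex of dimension at most $\lfloor h/2\rfloor$ identifies two antipodal points.
\end{theorem}

\subsection{Sign Vectors}

The order complex $\Delta(P)$ of a finite poset $P$ consists of its totally ordered subsets. Two order-preserving maps $f,f'$ with $f(z)\leq f'(z)$ for all $z$ induce homotopic maps of order complexes~\cite[Theorem~10.11]{Bjorner95}.

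For $z\in\{+,-,0\}^d$, let $z^+$ and $z^-$ be the sets of positive and negative coordinates. Write $z\leq z'$ if $z'$ agrees with $z$ on all nonzero coordinates of $z$. Let $W_k$ be the poset of sign vectors with at most $k$ zeros. Sign vectors index the faces of the cube $[-1,1]^d$, and $\Delta(W_k)$ is the barycentric subdivision of its $k$-skeleton. Hence the reduced homology of $\Delta(W_k)$ vanishes in all dimensions below $k$.

\subsection{Subspaces}

Inner products are linear in the first argument, and the norm of a matrix is its operator norm unless stated otherwise. For subspaces $U,U'\subseteq\C^N$ put
\[\gap(U,U')=\max\{\dist(w,U')\mid w\in U,\ \|w\|\leq1\}.\]
Projecting first to $U'$ shows that $\gap(U,U'')\leq\gap(U,U')+\gap(U',U'')$.

If $\dim U=\dim U'$, then $\gap(U,U')=\gap(U',U)$. Indeed, in positive dimension both sides equal $\sqrt{1-\sigma^2}$, where $\sigma$ is the least singular value of the square matrix of inner products between orthonormal bases of $U$ and $U'$.

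\section{Topological Bounds on Nearly Orthogonal Representations}\label{sec:bounds}

\subsection{Proof of Theorem~\ref{thm:cd}}

Both items follow from the next statement.

\begin{proposition}\label{prop:main}
Let $t\geq2$ and $N=t-1$, and let $J$ be an $N\times N$ unitary matrix. Let $\calF$ be a set system with $\emptyset\notin\calF$. Suppose that unit vectors $u_A\in\C^N$, for $A\in\calF$, satisfy
\[|\langle u_A,Ju_A\rangle|\geq 2/t \ \text{ for all } A,\qquad |\langle u_A,Ju_B\rangle|\leq t^{-12t^2}\ \text{ for all disjoint } A,B.\]
Then $\cd_2(\calF)\leq N$.
\end{proposition}

Fix such vectors, and put
\[\eta=t^{-6t},\qquad D=N^2.\]
The bound on the inner products of disjoint sets is then $\eta^{2N+2}$. Adding elements that belong to no member of $\calF$ does not change $\cd_2(\calF)$, so we assume that the ground set $[d]$ satisfies $d>D$.

\paragraph{Approximate spans.}
For $X\subseteq[d]$, let $r(X)$ be the least $r\geq0$ for which some $r$-dimensional subspace $U\subseteq\C^N$ satisfies
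\[\dist(u_A,U)\leq\eta^{r+1}\quad\text{for all }A\in\calF\text{ with }A\subseteq X.\]
Fix such a subspace $U(X)$ of dimension $r(X)$, and let $\Pi_X$ be the orthogonal projection onto it. Note that $r(X)\leq N$, and that $r(X)\geq1$ if $X$ contains a member of $\calF$.

\begin{lemma}\label{lemma:span}
The following hold.
\begin{enumerate}
\item If $X\subseteq X'$, then $r(X)\leq r(X')$ and $\gap(U(X),U(X'))\leq4\eta$.
\item If $X\cap Y=\emptyset$, then $\|\Pi_XJ\Pi_Y\|\leq6\eta$ and $r(X)+r(Y)\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $r=r(X)\geq1$. We claim that for every unit vector $w\in U(X)$ there is a vector
\begin{equation}\label{eq:approx}
\widetilde w=\sum_{A\in\calF,\,A\subseteq X}c_Au_A\quad\text{with}\quad\sum_A|c_A|\leq2\eta^{-r}\quad\text{and}\quad\|w-\widetilde w\|\leq2\eta.
\end{equation}
Let $y\in U(X)$ be a unit vector. By the minimality of $r$, some $u_A$ with $A\subseteq X$ has distance larger than $\eta^r$ from $U(X)\cap y^\perp$. This distance is at most $\eta^{r+1}+|\langle u_A,y\rangle|$, so $|\langle\Pi_Xu_A,y\rangle|\geq\eta^r/2$.

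Thus the compact convex set $\{\sum_{A\subseteq X}c_A\Pi_Xu_A\mid\sum|c_A|\leq1\}$ has support function at least $\eta^r/2$ in every direction of $U(X)$. It therefore contains the ball of this radius in $U(X)$. We can now write $w=\sum c_A\Pi_Xu_A$ with $\sum|c_A|\leq2\eta^{-r}$, and~\eqref{eq:approx} follows from $\|u_A-\Pi_Xu_A\|\leq\eta^{r+1}$.

For Item~1, a subspace that meets the defining condition for $X'$ also meets it for $X$, so $r(X)\leq r(X')$. For a unit vector $w\in U(X)$, \eqref{eq:approx} gives
\[\dist(w,U(X'))\leq2\eta+2\eta^{-r(X)}\eta^{r(X')+1}\leq4\eta.\]

For Item~2, apply~\eqref{eq:approx} to unit vectors $w\in U(X)$ and $w'\in U(Y)$. Then
\[|\langle w,Jw'\rangle|\leq2\eta+(1+2\eta)2\eta+|\langle\widetilde w,J\widetilde w'\rangle|\leq4\eta+4\eta^2+4\eta^{-2N}\eta^{2N+2}\leq6\eta.\]
Since $6\eta<1$, the subspaces $U(X)$ and $JU(Y)$ intersect trivially, so their dimensions sum to at most $N$.
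\end{proof}

From now on, assume for contradiction that $\cd_2(\calF)>N$. Then for every $z\in W_N$, one of $z^+,z^-$ contains a member of $\calF$. Define
\[\rho(z)=r(z^+)+r(z^-),\qquad g(z)=\Pi_{z^+}-\Pi_{z^-}.\]
By Lemma~\ref{lemma:span}, $\rho$ is an order-preserving map from $W_N$ to $\{1,\ldots,N\}$. The map $g$ satisfies $g(-z)=-g(z)$. Its values are Hermitian matrices, which we identify with points of $\R^D$.

\paragraph{Local pieces.}
We attach small subposets of $W_N$ to each simplex of $\Delta(W_D)$. Every $w\in W_D$ is nonzero, as $d>D$. Let $\widehat w\in\{+,-\}^d$ be obtained from $w$ by replacing all its zeros by its first nonzero entry. This operation commutes with negation.

For a nonempty simplex $\sigma$ of $\Delta(W_D)$, let $T_\sigma=\{\widehat w\mid w\in\sigma\}$, and let $Z_\sigma$ be the set of coordinates on which the members of $T_\sigma$ do not all agree. We have $|T_\sigma|\leq D+1$. All members of $T_\sigma$ extend the least element of $\sigma$, so $|Z_\sigma|\leq D$.

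For $0\leq k\leq N$, let $P^k_\sigma$ be the poset of sign vectors $z$ such that
\begin{itemize}
\item $z$ has at most $k$ zeros, all of them in $Z_\sigma$, and
\item $[d]$ can be split into $k+1$ possibly empty intervals, on each of which the nonzero entries of $z$ agree with some member of $T_\sigma$.
\end{itemize}
These posets grow with $\sigma$ and with $k$, and they satisfy $P^k_{-\sigma}=-P^k_\sigma$. An element of $P^N_\sigma$ is determined by its zeros, by the positions of $N$ cuts relative to $Z_\sigma$, and by $N+1$ members of $T_\sigma$. Since $D+1\leq t^2$,
\begin{equation}\label{eq:size}
|P^N_\sigma|\leq(D+1)^{3N+1}\leq t^{6t-4}.
\end{equation}

\begin{lemma}\label{lemma:low}
For $1\leq k\leq N$, the inclusion of $\Delta(P^{k-1}_\sigma)$ in $\Delta(P^k_\sigma)$ is null-homotopic.
\end{lemma}

\begin{proof}
Fix $x\in T_\sigma$ and write $Z_\sigma=\{i_1<\cdots<i_m\}$. For $z\in P^{k-1}_\sigma$ and $0\leq a\leq m$, let $h_a(z)$ be obtained by overwriting the entries $i_1,\ldots,i_a$ of $z$ with those of $x$. For $a\geq1$, let $h'_a(z)$ be obtained from $h_a(z)$ by setting the entry $i_a$ to zero.

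These operations add at most one zero and one interval, namely $[1,i_a]$. So they are order-preserving maps into $P^k_\sigma$. We have $h_{a-1}\geq h'_a\leq h_a$, the map $h_0$ is the inclusion, and $h_m$ is constantly $x$.
\end{proof}

To fill cycles of dimension $N$ and higher, we add simplices but no vertices. For $z,z'\in P^N_\sigma$, call the passage from $z$ to $z'$ a {\em move} if either
\[z\leq z',\qquad\text{or}\qquad z'\leq z\ \text{ and }\ \rho(z')=\rho(z).\]
Write $z\preceq_\sigma z'$ if a sequence of moves within $P^N_\sigma$ leads from $z$ to $z'$. This is a preorder. Let $\calC_\sigma$ be the complex of all subsets of $P^N_\sigma$ whose elements are pairwise comparable under $\preceq_\sigma$. Then $\Delta(P^N_\sigma)\subseteq\calC_\sigma$, and $\calC_\tau\subseteq\calC_\sigma$ whenever $\tau\subseteq\sigma$.

Put $\calC=\bigcup_\sigma\calC_\sigma$. Since $\calC_{-\sigma}=-\calC_\sigma$, negation is a simplicial involution of $\calC$.

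\begin{lemma}\label{lemma:high}
$H_j(\calC_\sigma)=0$ for all $j\geq N$.
\end{lemma}

\begin{proof}
A move never decreases $\rho$, and a move that preserves $\rho$ can be reversed. So comparable elements with the same value of $\rho$ are equivalent under $\preceq_\sigma$. Choose one representative of each equivalence class. As $\rho$ takes at most $N$ values, the subcomplex induced by the representatives has dimension at most $N-1$.

Sending every vertex to its representative is a simplicial map into this subcomplex. It is linearly homotopic to the identity, because the union of a simplex with its image is again a simplex. The lemma follows.
\end{proof}

The next lemma is where the bounded size of the pieces is used.

\begin{lemma}\label{lemma:nonzero}
The affine extension of $g$ to $|\calC|$ has no zero.
\end{lemma}

\begin{proof}
Consider a simplex of some $\calC_\sigma$, and let $z_0$ be a vertex of it with $z_0\preceq_\sigma z$ for all its vertices $z$. Negating the simplex and $\sigma$ if needed, we may assume that $z_0^+$ contains some $A\in\calF$. Put $u=u_A$.

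Every move from $z$ to $z'$ satisfies $\gap(U(z^+),U(z'^+))\leq4\eta$. For $z\leq z'$ this is Lemma~\ref{lemma:span}. In the other case, the monotonicity of $r$ and the equality $\rho(z)=\rho(z')$ imply $r(z^+)=r(z'^+)$, so the gap is symmetric and the same lemma applies.

Now let $z$ be a vertex of the simplex. A shortest sequence of moves from $z_0$ to $z$ repeats no element, so by~\eqref{eq:size},
\[\|u-\Pi_{z^+}u\|\leq\dist(u,U(z_0^+))+4\eta t^{6t-4}\leq\eta+4t^{-4}.\]
Using Item~2 of Lemma~\ref{lemma:span}, we obtain
\begin{align*}
|\langle g(z)u,Ju\rangle-\langle u,Ju\rangle|
&\leq\|u-\Pi_{z^+}u\|+\|\Pi_{z^-}Ju\|\\
&\leq2\|u-\Pi_{z^+}u\|+\|\Pi_{z^-}J\Pi_{z^+}\|\leq8t^{-4}+8\eta<2/t.
\end{align*}
The same bound holds with $g(z)$ replaced by any convex combination of these matrices. Since $|\langle u,Ju\rangle|\geq2/t$, no such combination is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
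Let $\nu$ denote negation. We construct a chain map $\varphi$ from $\Delta(W_D)$ to $\calC$ that commutes with $\nu$. For a $j$-dimensional simplex $\sigma$, the chain $\varphi(\sigma)$ will lie in $\Delta(P^j_\sigma)$ if $j\leq N$, and in $\calC_\sigma$ if $j>N$.

On vertices, put $\varphi(w)=\widehat w$. Suppose that $\varphi$ has been defined below dimension $j\geq1$. No simplex equals its negation, so we choose one $j$-simplex $\sigma$ from each pair $\{\sigma,-\sigma\}$. The chain $\varphi(\partial\sigma)$ is a reduced cycle of dimension $j-1$.
\begin{itemize}
\item If $j\leq N$, it lies in $\Delta(P^{j-1}_\sigma)$, and by Lemma~\ref{lemma:low} it bounds a chain in $\Delta(P^j_\sigma)$.
\item If $j>N$, it lies in $\calC_\sigma$, and by Lemma~\ref{lemma:high} it bounds a chain in $\calC_\sigma$.
\end{itemize}
Let $\varphi(\sigma)$ be this chain, and set $\varphi(-\sigma)=\nu\varphi(\sigma)$. This completes the construction.

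Let $b_0$ be a vertex of $\Delta(W_D)$. For $j=1,\ldots,D$ in turn, $b_{j-1}+\nu b_{j-1}$ is a reduced cycle of dimension below $D$, so it is the boundary of a chain $b_j$ of $\Delta(W_D)$. The chains $c_j=\varphi(b_j)$ satisfy $\partial c_j=c_{j-1}+\nu c_{j-1}$, and $c_0$ is a vertex. In view of Lemma~\ref{lemma:nonzero}, this contradicts Lemma~\ref{lemma:BU}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
It suffices to consider $\Fset=\C$. For Item~1, a representation of dimension smaller than $t$ can be viewed as one in $\C^{t-1}$, contradicting Proposition~\ref{prop:main} with $J=I$.

For Item~2, let $M$ be a matrix as in the definition of $\minrk^\eps_\C$, and suppose that its rank $m$ satisfies $2m<t$. Choose an $m\times m$ minor of largest absolute value. By Cramer's rule, every row of $M$ is a combination of the $m$ rows used by this minor, with coefficients of absolute value at most $1$. Hence $M_{A,B}=\langle a_A,b_B\rangle$ for vectors $a_A,b_B\in\C^m$ whose entries have absolute value at most $1$.

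Put $w_A=(a_A,b_A)\in\C^{2m}$, and let $J$ exchange the two halves of a vector. Then
\[\langle w_A,Jw_B\rangle=M_{A,B}+\overline{M_{B,A}}.\]
In particular $\langle w_A,Jw_A\rangle=2$, and so $2\leq\|w_A\|^2\leq2m$. The vectors $u_A=w_A/\|w_A\|$ thus satisfy $\langle u_A,Ju_A\rangle\geq1/m>2/t$, and $|\langle u_A,Ju_B\rangle|\leq\eps$ for disjoint $A,B$. After padding with zeros to dimension $t-1$ and extending $J$ by the identity, this contradicts Proposition~\ref{prop:main}.
\end{proof}

\subsubsection{The Kneser Graph}

\begin{corollary}\label{cor:Kneser}
Let $d\geq2s$, $t=d-2s+2$, and $0\leq\eps\leq t^{-12t^2}$. Then
\[\xi^\eps_\R(\overline{K(d,s)})=\xi^\eps_\C(\overline{K(d,s)})=t.\]
\end{corollary}

\begin{proof}
A set with no $s$-subset has at most $s-1$ elements, so the $s$-subsets of $[d]$ have $2$-colorability-defect $t$. Theorem~\ref{thm:cd} gives the lower bound. Assigning orthonormal vectors to the colors of a proper $t$-coloring gives the upper bound.
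\end{proof}

\subsection{Proof of Theorem~\ref{thm:geo}}

For the first item we use the weights of~\cite{Haviv19}, but we average projections rather than vectors.

\begin{proof}[Proof of Theorem~\ref{thm:geo}, Item 1]
Let $(u_A)_{A\in\calF}$ be the given representation. For $x\in\S^{t-2}$, let $p_x$ be the probability distribution on $\calF$ in which $p_x(A)$ is proportional to $\prod_{i\in A}\max(\langle x,y_i\rangle,0)$. By assumption it is well defined, and it depends continuously on $x$. Put
\[f(x)=\sum_{A\in\calF}p_x(A)\,u_Au_A^*.\]
The values of $f$ lie in the affine space of Hermitian matrices of trace $1$, which has dimension $D_\Fset(N)-1$.

If $D_\Fset(N)<t$, then by the Borsuk-Ulam theorem $f(x)=f(-x)$ for some $x$. The sets in the support of $p_x$ are disjoint from those in the support of $p_{-x}$. Therefore
\[\frac1N\leq\tr\big(f(x)^2\big)=\tr\big(f(x)f(-x)\big)=\sum_{A,B}p_x(A)p_{-x}(B)\,|\langle u_A,u_B\rangle|^2\leq\eps^2,\]
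contrary to $\eps^2N<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}, Item 2]
Put $m=\minrk_\Fset(\overline{K(\calF)})$. Factoring an optimal matrix gives vectors $u_A,v_A\in\Fset^m$ with $v_A^Tu_A\neq0$ for all $A$, and $v_A^Tu_B=0$ for disjoint $A,B$. By compactness, there is $\gamma>0$ such that for every $x\in\S^{t-2}$, some $A_x\in\calF$ satisfies $\langle x,y_i\rangle>\gamma$ for all $i\in A_x$.

For $\theta\in[-\gamma,\gamma]$, let $L_\theta(x)$ be the span of the vectors $u_A$ for which $\langle x,y_i\rangle>\theta$ for all $i\in A$. These sets $A$ include $A_x$, and all of them are disjoint from $A_{-x}$. Hence $L_\theta(x)$ contains $u_{A_x}$ and does not contain $u_{A_{-x}}$. The subspaces $L_\theta(x)$ thus form a finite poset $P$ of nonzero proper subspaces of $\Fset^m$, and $\Delta(P)$ has dimension at most $m-2$.

For fixed $x$ the subspaces $L_\theta(x)$ are nested. So the distribution of $L_\theta(x)$ for a uniformly random $\theta$ defines a point $f(x)\in|\Delta(P)|$. The map $f$ is continuous, since moving $x$ by a distance $h$ affects a set of values $\theta$ of measure at most $dh$. Moreover $f(x)\neq f(-x)$, because $u_{A_x}$ lies in every $L_\theta(x)$ and in no $L_\theta(-x)$. Theorem~\ref{thm:Scepin} gives $m-2>\lfloor(t-2)/2\rfloor$, as required.
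\end{proof}

\subsubsection{The Schrijver Graph}

We now show that Theorem~\ref{thm:geo} is optimal. The first lemma turns nearly antipodal points into nearly orthogonal vectors of much smaller dimension.

\begin{lemma}\label{lemma:eigen}
Let $\Fset\in\{\R,\C\}$ and $D_\Fset(N)\geq t\geq2$. There are unit vectors $u_x\in\Fset^N$, for $x\in\S^{t-2}$, such that $|\langle u_x,u_y\rangle|\leq\frac N2\|x+y\|$ for all $x,y$.
\end{lemma}

\begin{proof}
Let $x\mapsto H_x$ be a linear isometry from $\R^{t-1}$ into the space of traceless Hermitian $N\times N$ matrices over $\Fset$, equipped with the Frobenius norm. For $x\in\S^{t-2}$, let $\lambda_x$ be the largest eigenvalue of $H_x$, and let $u_x$ be a corresponding unit eigenvector.

The positive eigenvalues of $H_x$ sum to at most $(N-1)\lambda_x$, and so do the absolute values of the negative ones. Hence $1\leq(N-1)\lambda_x^2+(N-1)^2\lambda_x^2$, which gives $\lambda_x\geq1/N$. The lemma follows from
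\[(\lambda_x+\lambda_y)\,|\langle u_x,u_y\rangle|=|\langle(H_x+H_y)u_x,u_y\rangle|\leq\|x+y\|.\qedhere\]
\end{proof}

The second lemma makes explicit the close relation between large Schrijver graphs and Borsuk graphs (cf.~\cite{SimonyiT06}). It uses the alternating moment curve.

\begin{lemma}\label{lemma:moment}
For every $t\geq2$ there is a constant $C_t$ with the following property. If $d=2s+t-2\geq12t$, then the vertices $A$ of $S(d,s)$ can be assigned points $x_A\in\S^{t-2}$ such that $\|x_A+x_B\|\leq C_t/d$ for all disjoint $A,B$.
\end{lemma}

\begin{proof}
Define $\mu(A)\in\R^{t-1}$ by
\[\mu_j(A)=\frac1d\sum_{i\in A}(-1)^i(i/d)^j,\qquad 0\leq j\leq t-2.\]
The alternating sum over all $i\in[d]$ has absolute value at most $1$, and two disjoint vertices $A,B$ cover all but $t-2$ elements. So every coordinate of $\mu(A)+\mu(B)$ is at most $t/d$ in absolute value.

We next bound $\|\mu(A)\|$ from below. The $s$ cyclic gaps of $A$ are at least $2$ and sum to $2s+t-2$, so at most $t-2$ of them are odd. Thus $(-1)^i$ changes sign at most $t-2$ times along $A$. Choose a polynomial $q(x)=\pm\prod_\ell(x-\alpha_\ell)$, with at most $t-2$ roots $\alpha_\ell\in[0,1]$, such that $(-1)^iq(i/d)\geq0$ for all $i\in A$.

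At most $d/8+t$ of the points $i/d$ are within distance $1/(16t)$ of a root. Hence at least $s-d/8-t\geq d/4$ elements of $A$ satisfy $|q(i/d)|\geq(16t)^{-t}$. The inner product of $\mu(A)$ with the coefficient vector of $q$ is therefore at least $(16t)^{-t}/4$. This coefficient vector has norm at most $2^t$, so $\|\mu(A)\|\geq(32t)^{-t}/4$.

Finally, put $x_A=\mu(A)/\|\mu(A)\|$ and use $\|x_A+x_B\|\leq2\|\mu(A)+\mu(B)\|/\|\mu(A)\|$.
\end{proof}

\begin{corollary}\label{cor:Schrijver}
Fix $t\geq2$, and let $G_s$ be the complement of $S(2s+t-2,s)$.
\begin{enumerate}
\item For every $0<\eps\leq1/\sqrt t$ and all sufficiently large $s$,
\[\xi^\eps_\R(G_s)=\Big\lceil\frac{\sqrt{8t+1}-1}2\Big\rceil\qquad\text{and}\qquad\xi^\eps_\C(G_s)=\lceil\sqrt t\,\rceil.\]
\item If $t\geq3$ and $s$ is sufficiently large, then $\minrk_\Fset(G_s)=\lfloor t/2\rfloor+2$ for every infinite field $\Fset$.
\end{enumerate}
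\end{corollary}

\begin{proof}
Schrijver~\cite{Schrijver78} proved that the vertex set of $S(2s+t-2,s)$ satisfies the assumption of Theorem~\ref{thm:geo}. Each value in Item~1 is the least $N$ with $D_\Fset(N)\geq t$. Any smaller dimension $N'$ satisfies $N'<t$, so $\eps^2N'<1$, and it is excluded by Theorem~\ref{thm:geo}. For the upper bound, compose the maps of Lemmas~\ref{lemma:moment} and~\ref{lemma:eigen}.

The lower bound in Item~2 also follows from Theorem~\ref{thm:geo}. For large $s$, the Schrijver graph has a proper coloring with at most $m=\lfloor t/2\rfloor+2$ colors in every closed neighborhood~\cite{SimonyiT06,STV09}. As in~\cite{SDL13,AttiasH21}, assign to the colors vectors in general position in $\Fset^m$, and let $u_A$ be the vector of the color of $A$. Since $u_A$ is not spanned by the vectors of the neighbors of $A$, some $v_A$ annihilates those vectors but not $u_A$. The matrix $(v_A^Tu_B)_{A,B}$ gives the upper bound.
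\end{proof}

\section{Quantum Communication Complexity}\label{sec:quantum}

We use the following standard translation between protocols and vectors.

\begin{lemma}\label{lemma:protocol}
Let $N=2^q$. An $N$-dimensional $\eps$-orthogonal representation of $\overline G$ over $\C$ gives a $q$-qubit protocol for $G$ with error at most $\eps^2$. Conversely, a $q$-qubit protocol for $G$ with error at most $\delta$ gives an $N$-dimensional $2\sqrt{N\delta}$-orthogonal representation of $\overline G$ over $\C$.
\end{lemma}

\begin{proof}
For the first statement, Alice sends the vector of her vertex, and Bob measures the projection onto the vector of his vertex.

For the second, let $R_a$ be the density matrix that Alice sends on input $a$. Let $E_b$, with $0\preceq E_b\preceq I$, be Bob's operator for the answer ``equal'' on input $b$. A unit top eigenvector $u_a$ of $R_a$ satisfies $u_au_a^*\preceq NR_a$. Hence, for adjacent $a$ and $b$,
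\[\|E_bu_a\|^2\leq\langle E_bu_a,u_a\rangle\leq N\delta,\qquad\|(I-E_b)u_b\|^2\leq\langle(I-E_b)u_b,u_b\rangle\leq N\delta.\]
It follows that $|\langle u_a,u_b\rangle|\leq\|E_bu_a\|+\|(I-E_b)u_b\|\leq2\sqrt{N\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
The upper bounds follow from Lemma~\ref{lemma:protocol} and Corollaries~\ref{cor:Kneser} and~\ref{cor:Schrijver}, the latter applied with $\eps=\sqrt\delta$.

For the lower bounds, consider a $q$-qubit protocol, and put $N=2^q$ and $\eps=2\sqrt{N\delta}$. In Item~1, if $N<t$ then $\eps^2\leq4t\cdot t^{-25t^2}\leq t^{-24t^2}$, contradicting Corollary~\ref{cor:Kneser}. In Item~2, if $N^2<t$ then $\eps^2N=4N^2\delta<1$, contradicting Theorem~\ref{thm:geo}.
\end{proof}

\end{document}
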